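\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dem}{\bf Proof:}

\begin{document}
\title{The min-max value of the mean field equation and Fekete points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For $8\pi m<\la<8\pi(m+1)$, the mean field equation on a compact Riemann surface is solved by a min-max scheme over formal barycenters. We identify its outcome. On the sphere, for every metric, every positive potential and every $m$, the min-max value converges as $\la\downarrow 8\pi m$ to an explicit affine function of the least energy of $m$ point vortices. Apart from one necessary exception with $m=1$, all solutions at the min-max level blow up, and they do so at minimizing configurations. On the whole interval the value is determined up to $O(\log\la)$ on the sphere, and up to $O(\sqrt\la\log\la)$ in any genus. The main tool is an exact formula which expresses the energy functional through the zeros of random holomorphic sections.
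\end{abstract}

\emph{Keywords}: mean field equation, min-max, blow-up, Fekete points, random sections.
\\[0.1cm]

\emph{AMS Subject Classification}: 35J61, 35B44, 58E05, 31C20.

\section{Introduction}
\noindent Let $(S,g)$ be a compact, connected Riemann surface of unit area and let $k$ be a smooth positive function on $S$. We study the problem
\begin{equation}\label{mfe}
-\Delta_g u=\la\left(\frac{k\,e^u}{\int_S k\,e^u dv_g}-1\right),\qquad \la>0,
\end{equation}
known from the prescription of Gaussian curvature \cite{ChY}, the statistical mechanics of vortices \cite{CLMP} and Chern-Simons theory \cite{ST}. Its solutions of zero average are the critical points of
$$J_\la(u)=\frac12\int_S|\nabla u|^2-\la\log Z(u),\qquad Z(u)=\int_S k\,e^u,$$
on $\bar H=\{u\in H^1(S):\int_S u=0\}$. Integrals over $S$ are taken with respect to $dv_g$ unless another measure is shown. We set $\rho_u=ke^u/Z(u)$ and $J_\la^c=\{J_\la\le c\}$, and we write
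$$\la=8\pi(m+\theta),\qquad m\ge1 \hbox{ an integer},\quad 0<\theta<1.$$

\medskip\noindent For such $\la$ the set of solutions is compact \cite{BM,LS,Li}, and its degree was computed by Chen and Lin \cite{CL}. On the sphere the degree is zero for $\la>16\pi$. Existence on every surface is a theorem of Djadli \cite{Dja}, based on the min-max scheme of Djadli and Malchiodi \cite{DjMa}; see also \cite{DJLW,Mal}. We recall the scheme. Let $\cB_m$ be the space of probability measures on $S$ supported in at most $m$ points. Let $D(x,y)$ be a smooth truncation of $d_g(x,y)^2$, equal to it near the diagonal and positive elsewhere. For $\sigma\in\cB_m$ define $\Phi_\de(\sigma)\in\bar H$ by
$$\Phi_\de(\sigma)=\log\int_S\frac{d\sigma(y)}{(\de^2+D(\cdot,y))^2}+\hbox{const}.$$
Then $J_\la\circ\Phi_\de\to-\infty$ uniformly as $\de\to0$, and the min-max value is
\begin{equation}\label{defc}
c(\la)=\inf\big\{c:\ \Phi_\de:\cB_m\to J_\la^c \hbox{ is null-homotopic for all small }\de\big\}.
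\end{equation}
Equivalently, for $\de$ small, $c(\la)$ is the least maximum of $J_\la$ over the extensions of $\Phi_\de$ to the cone over $\cB_m$. It is a critical value of $J_\la$. This follows from the deformation lemma of Lucia \cite{Luc} and compactness, or from the Palais-Smale condition recently proved in \cite{MMM}. We call a solution $u\in\bar H$ with $J_\la(u)=c(\la)$ a \emph{min-max solution}.

\medskip\noindent A second, perturbative, theory deals with $\la$ close to $8\pi m$. Let $G$ be the Green function, so that $-\Delta_gG(\cdot,y)=\de_y-1$ and $\int_SG(\cdot,y)=0$, and let $R(y)=\lim_{x\to y}[G(x,y)+\frac1{2\pi}\log d_g(x,y)]$. For distinct points $\xi=(\xi_1,\dots,\xi_m)$ put
\begin{equation}\label{fim}
\varphi_m(\xi)=\frac1{4\pi}\sum_{j}\log k(\xi_j)+\sum_jR(\xi_j)+\sum_{j\ne l}G(\xi_j,\xi_l).
\end{equation}
Solutions can blow up only at critical points of $\varphi_m$ \cite{CL0}. Conversely, blow-up solutions were built by Chen and Lin \cite{CL} at non-degenerate critical points, and by Esposito and Figueroa \cite{EF} at stable critical sets, under a sign condition on one of two higher order coefficients. The leading term of the energy expansion in \cite{EF} is
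\begin{equation}\label{level}
\cE_m(\xi)=-8\pi m\big(1+\log(\pi m)\big)-32\pi^2\varphi_m(\xi).
\end{equation}
The function $\varphi_m$ tends to $+\infty$ at collisions, so it attains its minimum. We call its minimizers \emph{Fekete configurations}, and we set
$$\Lambda_m=\max\cE_m=-8\pi m\big(1+\log(\pi m)\big)-32\pi^2\min\varphi_m .$$

\medskip\noindent It is pointed out in \cite[Introduction]{EF} that nothing is known about what the solutions given by the global methods do when $\la\to8\pi m$. Morse theory, as in \cite{Mal} or in the recent work \cite{AHWZ} on surfaces with boundary, relates the topology of sublevels to solutions and blow-up configurations, but does not say which of them realizes \eqref{defc}. This is a global question. A contraction of $\cB_m$ has to leave the region where $u$ is close to a sum of bubbles, and outside of that region there is no asymptotic expansion for $J_\la$. Our first two results answer the question on the sphere.

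\begin{theo}\label{main1}
Let $S$ be a sphere, with any metric $g$ and any smooth $k>0$. There is $C=C(S,g,k)$ such that, for all $m\ge1$ and $0<\theta<1$,
$$|c(\la)-\Lambda_m|\le C\,\theta\log\frac{2m}{\theta}.$$
In particular, $c(\la)\to\Lambda_m$ as $\la\downarrow8\pi m$.
\end{theo}

\begin{theo}\label{main2}
Let $S$ be a sphere. Assume that $m\ge2$, or that $m=1$ and $\varphi_1$ is not constant. Let $\la_n\downarrow8\pi m$ and let $u_n$ be any min-max solution for $\la=\la_n$. Then, along a subsequence,
$$\la_n\rho_{u_n}\rightharpoonup8\pi\sum_{j=1}^m\de_{q_j}$$
as measures, where $q=(q_1,\dots,q_m)$ is a Fekete configuration.
\end{theo}

\noindent No non-degeneracy or sign condition is needed. The case left out is a true exception: on the round sphere with $k=1$, the only solution for $8\pi<\la<16\pi$ is $u=0$ \cite{GM}.

\medskip\noindent On the round sphere with $k=1$, the Fekete configurations are the points which realize
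$$E_m=\min_{x_1,\dots,x_m\in\mathbb S^2}\ \sum_{j\ne l}\log\frac1{|x_j-x_l|},$$
where $\mathbb S^2\subset\R^3$ is the unit sphere. Smale's seventh problem \cite{Sm} asks for an efficient way to find points whose energy is within $O(\log m)$ of $E_m$. Theorem \ref{main1} gives an exact min-max characterization of this number.

\begin{cor}\label{appl1}
Let $S$ be the round sphere of unit area and $k=1$. For every $m\ge1$,
$$E_m=\Big(\frac12-\log2\Big)m(m-1)-\frac m2\log m-\frac1{16\pi}\lim_{\la\downarrow8\pi m}c(\la).$$
If the limit is replaced by $c(\la)$ for any $\la\in(8\pi m,8\pi(m+1))$, the error is $O(\log 2m)$.
\end{cor}

\noindent B\'etermin and Sandier \cite{BS} proved that $E_m=(\frac12-\log2)m^2-\frac m2\log m+C_{\log}m+o(m)$. Hence, in this case,
$$\frac{c(\la)}{\la}\to2\log2-1-2C_{\log}\qquad\hbox{as }\la\to+\infty .$$
According to the recent preprint \cite{OAI}, $C_{\log}$ is the constant of the triangular lattice, which makes the limit equal to $0.4975\ldots$. We do not use \cite{BS,OAI} in the proofs.

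\medskip\noindent In positive genus we determine $c(\la)$ asymptotically.

\begin{theo}\label{main3}
For every $(S,g,k)$ there are $C$ and $m_0$ such that, for $m\ge m_0$ and $0<\theta<1$,
$$\Lambda_m-C\,\theta\log\frac{2m}\theta\ \le\ c(\la)\ \le\ \Lambda_m+C\sqrt m\,\log m .$$
The lower bound holds for all $m\ge1$.
\end{theo}

\noindent As a consequence, for most large $\la$ some min-max solution has an almost uniformly distributed density.

\begin{cor}\label{appl2}
Let $m\ge m_0$. For a.e. $\la\in(8\pi m,8\pi(m+1))$ there is a min-max solution $u_\la$, so that
$$\int_{8\pi m}^{8\pi(m+1)}\|\rho_{u_\la}-1\|_{H^{-1}}^2\,d\la\le C\,\frac{\log m}{\sqrt m}.$$
On the sphere the right hand side can be replaced by $C\,m^{-1}\log m$.
\end{cor}

\noindent We do not know whether the exact limit in Theorem \ref{main1} persists in positive genus for $m$ large. Singular sources, which correspond to zeros of $k$ and make $\varphi_m$ unbounded from below, are not treated here.

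\medskip\noindent The upper bounds rest on a non-perturbative version of the energy expansion. Let $L$ be a holomorphic line bundle of degree $m\ge1$, endowed with a Hermitian metric of constant curvature. A \emph{kernel} on $L$ is a function $K=\sum_{i=1}^N|s_i|^2$, where the $s_i$ are holomorphic sections of $L$ with no common zero. We associate with it
\begin{equation}\label{uK}
u_K=-2\Big(\log K-\int_S\log K\Big),\qquad \nu_K=m+\frac1{4\pi}\Delta_g\log K .
\end{equation}
Then $\nu_K\ge0$ has total mass $m$, and $-\Delta_gu_K=8\pi(\nu_K-m)$.

\begin{theo}\label{main4}
Let $S$ have any genus and let $K=\sum|s_i|^2$ be a kernel on a line bundle of degree $m$. Let $\xi=(\xi_1,\dots,\xi_m)$ be the zeros of $s=\sum a_is_i$, where the $a_i$ are independent standard complex Gaussians. Then
\begin{equation}\label{identity}
J_{8\pi m}(u_K)=\EE\big[\cE_m(\xi)\big]-8\pi\int_S\nu_K\log\frac{\nu_K}{m\rho_{u_K}} .
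\end{equation}
In particular, $J_{8\pi m}(u_K)\le\Lambda_m$.
\end{theo}

\noindent The kernels on $L$ form a convex set, and their potentials $u_K$ range from sums of $m$ bubbles to nearly constant functions. On the sphere there is only one line bundle of degree $m$, and we will contract $\cB_m$ inside this family. For $m=1$ on the round sphere, the $u_K$ are the conformal factors of M\"obius maps, that is, the extremals of Onofri's inequality used in the min-max argument of Chang and Yang \cite{ChY}.

\medskip\noindent The expected energy of Gaussian zeros was computed asymptotically by Zhong \cite{Zh}, and exactly for the rotation invariant ensemble on the round sphere by Armentano, Beltr\'an and Shub \cite{ABS}. The averaging in Section 3 is a computation of the same kind. Formula \eqref{identity} is also close in spirit to Paul's expression \cite{Pa} for the K-energy of Bergman metrics through discriminants. What is new here is the link with $J_\la$ and with the min-max scheme. Our contraction uses the Bergman kernel of a measure, as in Donaldson's iteration \cite{Do}. The lower bound is a sharp and uniform version of the improved Moser-Trudinger inequality of Chen and Li \cite{ChL}.

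\section{Contraction of the barycenters}
\noindent For $z\in S$ let $y_z$ be isothermal coordinates centered at $z$, with conformal factor $1$ at $z$. We take them defined on a disc of fixed radius $r_0$, with uniform bounds, and we write $B_r(z)=\{|y_z|<r\}$. If $s\ne0$ is a holomorphic section of a line bundle of degree $m$, with zeros $\xi_1,\dots,\xi_m$, the constant curvature condition means that $\Delta_g\log|s|^2=4\pi(\sum_j\de_{\xi_j}-m)$. Thus
\begin{equation}\label{PL}
\log|s|^2=\int_S\log|s|^2-4\pi\sum_{j=1}^mG(\cdot,\xi_j).
\end{equation}
We will also use that, for a family of smooth functions $f_a$ and a probability measure $\varpi$,
\begin{equation}\label{lse}
\Delta_g\log\int e^{f_a}d\varpi(a)\ \ge\ \frac{\int e^{f_a}\Delta_gf_a\,d\varpi(a)}{\int e^{f_a}d\varpi(a)} .
\end{equation}
Indeed, the difference of the two sides is the variance of $\nabla f_a$. In this section only, constants may depend on $m$.

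\medskip\noindent Given $A\ge1$, $0<\de<\frac12$ and $x_*\in S$, let $\cC(A,\de,x_*)$ be the set of $u\in\bar H\cap C^2(S)$ such that
\begin{itemize}
\item $u\ge-A$, $\ |\nabla u|\le A/\de\ $ and $\ u(x_*)\ge4\log\frac1\de-A$;
\item $-\Delta_gu\le f+A$ for some $f\ge0$ with $\int_Sf\le8\pi m+A\de$.
\end{itemize}
This set is convex, and its elements have low energy:

\begin{lem}\label{low}
There is $C=C(A,m)$ such that every $u\in\cC(A,\de,x_*)$ satisfies
$$Z(u)\ge\frac1{C\de^2},\qquad J_\la(u)\le-16\pi\theta\log\frac1\de+C.$$
\end{lem}
\begin{proof}[\dem]
Let $M=\max u$. The gradient bound gives $\de M\le C$, and also $u\ge M-A$ on a geodesic ball of radius $\de$. Hence $Z(u)\ge\de^2e^M/C$. Moreover,
$$\int_S|\nabla u|^2=\int_S(u+A)(-\Delta_gu)\le(M+A)\int_Sf+A^2\le8\pi mM+C .$$
So $J_\la(u)\le-(\la-4\pi m)M+2\la\log\frac1\de+C$. Both claims follow from $M\ge4\log\frac1\de-A$.
\end{proof}

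\noindent From now on assume that $m$ is at least twice the genus of $S$, which is no restriction on the sphere. Let $\Pic^m$ be the compact torus of line bundles of degree $m$; for the sphere it is a point. Every $L\in\Pic^m$ is free of base points, and the spaces $H^0(L)$ of holomorphic sections form a vector bundle over $\Pic^m$.

\medskip\noindent For $\sigma\in\cB_m$ and $0<t\le1$ put $\tau=(1-t)\sigma+t\,dv_g$. Given a basis $(Q_i)$ of $H^0(L)$ which is orthonormal in $L^2(\tau)$, set
$$K_{\tau,L}(x)=\sum_i|Q_i(x)|^2=\max_{Q\ne0}\frac{|Q(x)|^2}{\int_S|Q|^2d\tau},\qquad e_\tau(L)=\min_{Q\ne0}\frac{\int_S|Q|^2d\tau}{\int_S|Q|^2dv_g},$$
where $Q$ ranges over $H^0(L)$. Always $e_\tau(L)\ge t$. Equality holds when $L$ is the bundle of an effective divisor of degree $m$ containing the support of $\sigma$. Hence the continuous function $(2t-e_\tau(L))_+$ is not identically zero on $\Pic^m$. Let $\varpi_\tau$ be the probability measure on $\Pic^m$ whose density is proportional to it, and define
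\begin{equation}\label{defU}
K_\tau=\int_{\Pic^m}K_{\tau,L}\,d\varpi_\tau(L),\qquad U(\sigma,t)=-2\Big(\log K_\tau-\int_S\log K_\tau\Big).
\end{equation}
The map $U:\cB_m\times(0,1]\to\bar H$ is continuous, and $U(\sigma,1)$ does not depend on $\sigma$. By \eqref{lse} we have $\Delta_g\log K_\tau\ge-4\pi m$, so that
\begin{equation}\label{nu}
-\Delta_gU(\sigma,t)=8\pi(\nu-m)\qquad\hbox{with }\nu\ge0,\quad\int_S\nu=m .
\end{equation}
On the sphere, $K_\tau$ is a kernel and $U(\sigma,t)=u_{K_\tau}$.

\begin{lem}\label{same}
There is $A=A(m)$ with the following property. If $\sigma\in\cB_m$, $x_*$ is an atom of $\sigma$ of largest mass and $0<\de<\frac12$, then both $\Phi_\de(\sigma)$ and $U(\sigma,\de^2)$ belong to $\cC(A,\de,x_*)$.
\end{lem}
\begin{proof}[\dem]
Let $W_y=-2\log(\de^2+D(\cdot,y))$. Near $y$ we have $|\nabla D|^2=4D$ and $\Delta_gD=4+O(D)$. Therefore
$$-C\le W_y\le2|\log D|,\qquad|\nabla W_y|\le\frac C\de,\qquad-\Delta_gW_y\le f_y+C,$$
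where $f_y=8\de^2(\de^2+D)^{-2}$ satisfies $\int_Sf_y\le8\pi+C\de$. The function $\log\int e^{W_y}d\sigma(y)$ is thus bounded from below, has bounded average and has gradient at most $C/\de$. Its value at $x_*$ is at least $4\log\frac1\de-\log m$. By \eqref{lse} it satisfies the second condition in the definition of $\cC$, with $f$ the sum of the $f_y$ over the atoms $y$ of $\sigma$. This proves the claim for $\Phi_\de(\sigma)$.

\medskip\noindent Now let $t=\de^2$. Uniformly in $L$ we have $\|Q\|_{C^1}\le C\|Q\|_{L^2(dv_g)}$ on $H^0(L)$. Since there are no base points,
$$K_{\tau,L}(x)\ge\max_{Q\ne0}\frac{|Q(x)|^2}{\|Q\|_\infty^2}\ge\frac1C .$$
From $\|Q_i\|_{L^2(dv_g)}\le1/\de$ we then get $K_{\tau,L}\le C/\de^2$ and $|\nabla K_{\tau,L}|\le CK_{\tau,L}/\de$. Since $\tau(\{x_*\})\ge\frac1{2m}$, we also have $K_{\tau,L}(x_*)\le2m$. These bounds pass to the average $K_\tau$.

If $L$ is in the support of $\varpi_\tau$, there is $Q$ with $\int_S|Q|^2dv_g=1$ and $\int_S|Q|^2d\tau\le2\de^2$, so that $K_{\tau,L}\ge|Q|^2/(2\de^2)$. As $G$ is bounded from below, \eqref{PL} gives $\int_S\log|Q|^2\ge-C$. By concavity of the logarithm,
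$$\int_S\log K_\tau\ge2\log\frac1\de-C .$$
Together with the previous bounds, this gives the first condition for $U(\sigma,\de^2)$. The second one follows from \eqref{nu}, with $f=8\pi\nu$.
\end{proof}

\begin{prop}\label{upper}
There holds
\begin{equation}\label{sup}
c(\la)\le\sup_{\sigma,\,t}\Big[\Big(1+\frac\theta m\Big)J_{8\pi m}\big(U(\sigma,t)\big)-\frac\theta{2m}\int_S|\nabla U(\sigma,t)|^2\Big].
\end{equation}
Moreover, $\int_S|\nabla U(\sigma,t)|^2\to+\infty$ as $t\to0$, uniformly in $\sigma$.
\end{prop}
\begin{proof}[\dem]
The expression in brackets equals $J_\la(U(\sigma,t))$. Let $c$ be larger than its supremum. By Lemmas \ref{low} and \ref{same} and by convexity, for $\de$ small the segment from $\Phi_\de(\sigma)$ to $U(\sigma,\de^2)$ lies in $J_\la^c$ for every $\sigma$. Follow these segments, and then let $t$ increase from $\de^2$ to $1$. This is a null-homotopy of $\Phi_\de$ in $J_\la^c$. The last claim follows from $Z(U(\sigma,t))\ge1/(Ct)$ and the Moser-Trudinger inequality.
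\end{proof}

\section{The reduced energy}
\noindent In this section we evaluate $J_{8\pi m}$ on the potentials of kernels.

\begin{proof}[{\bf Proof (of Theorem \ref{main4}):}]
Write $u=u_K$ and $\nu=\nu_K$. Since the $s_i$ have no common zero, by Sard's theorem the zeros of $s$ are almost surely simple. Put $|\nabla s(\xi_j)|=\lim_{x\to\xi_j}|s(x)|/d_g(x,\xi_j)$. Letting $x\to\xi_j$ in \eqref{PL}, we find
$$\log|\nabla s(\xi_j)|^2=\int_S\log|s|^2-4\pi R(\xi_j)-4\pi\sum_{l\ne j}G(\xi_j,\xi_l).$$
Summing over $j$,
\begin{equation}\label{disc}
4\pi\varphi_m(\xi)=\sum_j\log k(\xi_j)+m\int_S\log|s|^2-\sum_j\log|\nabla s(\xi_j)|^2 .
\end{equation}
We take the expectation of each term. Let $X$ be an exponential random variable of mean $1$, and recall that $\EE[\log X]=-\gamma$ and $\EE[X\log X]=1-\gamma$, where $\gamma$ is Euler's constant. Since $|s(x)|^2$ has the law of $K(x)X$,
\begin{equation}\label{mean}
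\EE\int_S\log|s|^2=\int_S\log K-\gamma .
\end{equation}
Fix $x\in S$, use the coordinate $y_x$ and a holomorphic frame of unit length at $x$, and let $f_i,f$ be the functions which represent $s_i,s$. The complex Gaussian $f(0)$ has density $1/(\pi K(x))$ at the origin. Conditionally on $f(0)=0$, the derivative $f'(0)$ is a centered complex Gaussian with variance
$$\sum_i|f_i'(0)|^2-\frac{\big|\sum_if_i'(0)\overline{f_i(0)}\big|^2}{K(x)}=K(x)\,\partial\bar\partial\log\sum_i|f_i|^2\Big|_{0}=\pi K(x)\nu(x).$$
The real Jacobian of $f$ is $|f'|^2$. So the Kac-Rice formula \cite[Chapter 6]{AW} reads
$$\EE\sum_jh\big(\xi_j,|\nabla s(\xi_j)|^2\big)=\int_S\nu(x)\,\EE\big[X\,h\big(x,\pi K(x)\nu(x)X\big)\big]\,dv_g(x)$$
for $h\ge0$. The right hand side is finite for $h(x,w)=|\log w|$, because $\nu|\log\nu|$ is bounded. We may therefore take $h=\log k(x)$ and $h=\log w$, which gives
$$\EE\sum_j\log k(\xi_j)=\int_S\nu\log k,\qquad\EE\sum_j\log|\nabla s(\xi_j)|^2=\int_S\nu\log(\pi K\nu)+m(1-\gamma).$$
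Insert these formulas and \eqref{mean} in \eqref{disc}. The constant $\gamma$ cancels, and by \eqref{uK}
$$4\pi\,\EE[\varphi_m(\xi)]=-\int_S\nu\log\frac\nu k-m(1+\log\pi)+\frac12\int_S\nu u .$$
In view of \eqref{level}, this is
\begin{equation}\label{free}
\EE[\cE_m(\xi)]=8\pi\int_S\nu\log\frac\nu{mk}-4\pi\int_S\nu u .
\end{equation}
On the other hand, $-\Delta_gu=8\pi(\nu-m)$ and $\int_Su=0$ give
\begin{equation}\label{Jnu}
J_{8\pi m}(u)=4\pi\int_S\nu u-8\pi m\log Z(u).
\end{equation}
Subtracting \eqref{Jnu} from \eqref{free} and using $\log\rho_u=\log k+u-\log Z(u)$, we obtain \eqref{identity}. The integral in \eqref{identity} is non-negative by Jensen's inequality, since $\nu$ and $m\rho_u$ have the same mass.
\end{proof}

\section{Lower bound and proof of main results}
\noindent From now on, constants depend only on $(S,g,k)$. We use the sharp logarithmic Hardy-Littlewood-Sobolev inequality \cite{CaL,Be}: if $f\ge0$ is compactly supported in $\R^2$, with $\int f=1$ and finite entropy, then
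\begin{equation}\label{hls}
\int f\log f\,dy+2\iint f(y)f(y')\log|y-y'|\,dy\,dy'\ge-1-\log\pi .
\end{equation}

\begin{lem}\label{sharp}
Let $r\le r_0$ and let $E_j\subset B_r(z_j)$, $j=1,\dots,p$, be measurable sets. If $u\in\bar H$ satisfies $\int_{E_j}\rho_u\ge a_j>0$ for all $j$, then
$$J_{8\pi p}(u)\ge8\pi\sum_j\Big[\log\frac{a_j}{\pi k(z_j)}-1-4\pi R(z_j)\Big]-32\pi^2\sum_{j\ne l}\sup_{E_j\times E_l}G-Cpr .$$
\end{lem}
\begin{proof}[\dem]
Let $\nu_j$ be the restriction of $\rho_u$ to $E_j$, normalized to have mass $1$. From the definition of $\rho_u$,
$$\log Z(u)=\int_S\nu_ju-\int_S\nu_j\log\frac{\nu_j}k-\log\int_{E_j}\rho_u .$$
Sum over $j$ and put $\nu=\sum_j\nu_j$. Since $\frac12\int_S|\nabla u|^2-8\pi\int_S\nu u\ge-32\pi^2\iint G\,\nu\nu$, we get
$$J_{8\pi p}(u)\ge8\pi\sum_j\Big[\log a_j+\int_S\nu_j\log\frac{\nu_j}k-4\pi\iint G\,\nu_j\nu_j\Big]-32\pi^2\sum_{j\ne l}\iint G\,\nu_j\nu_l .$$
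In $B_r(z_j)$, with $y=y_{z_j}$, we have $dv_g=(1+O(r))dy$, $\log k=\log k(z_j)+O(r)$ and
$$G=-\frac1{2\pi}\log|y-y'|+R(z_j)+O(r).$$
It remains to apply \eqref{hls} to each $\nu_j$.
\end{proof}

\begin{prop}\label{lower}
For every genus, $m\ge1$ and $0<\theta<1$, there holds $c(\la)\ge\Lambda_m-C\theta\log\frac{2m}\theta$.
\end{prop}
\begin{proof}[\dem]
Let $\xi$ be a Fekete configuration. By Lemma \ref{fekete} in Appendix A, its points are at mutual distance at least $1/(C\sqrt m)$. Put
$$\epsilon=\frac\theta{2m},\qquad r=\kappa\,\theta\,m^{-5/2},$$
where $\kappa>0$ is a small constant. Then the discs $B_{10r}(\xi_j)$ are disjoint, and all charts $y_z$ are as close to isometries as we wish at scale $r$. Write $y_j=y_{\xi_j}$. Let $\psi_j$ be a smooth function with $0\le\psi_j\le1$, equal to $1$ on $B_r(\xi_j)$ and supported in $B_{2r}(\xi_j)$. For a probability measure $\mu$ define $\Gamma(\mu)\in(\R\times\R^2)^m=\R^{3m}$ by
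$$\Gamma_j(\mu)=\Big(\int_S\psi_j\,d\mu-\frac{1-\epsilon}m,\ \int_S\psi_j\,y_j\,d\mu\Big).$$

\medskip\noindent\emph{Step 1. For $\de$ small, every null-homotopy of $\Phi_\de$ in $\bar H$ contains a function $u$ with $\Gamma(\rho_u)=0$.}

Let $\sigma\in\cB_m$ satisfy $\Gamma_j(\sigma)=(a,0)$ for all $j$, with the same $a\ge0$. Then each of the $m$ sets $\{\psi_j>0\}$ contains an atom of $\sigma$, hence exactly one. The second component of $\Gamma_j$ forces this atom to be $\xi_j$, and the first one forces the masses to be equal. So $\sigma=\sigma_0:=\frac1m\sum_j\de_{\xi_j}$ and $a=\epsilon/m>0$. It follows that $\Gamma\ne0$ on $\cB_m$, and that
$$\Gamma/|\Gamma|:\cB_m\to\mathbb S^{3m-1}$$
takes its value at $\sigma_0$ only once. For $\sigma=\sum t_j\de_{x_j}$ near $\sigma_0$ we have $\Gamma_j(\sigma)=(t_j-\frac{1-\epsilon}m,\,t_jy_j(x_j))$. This is a local diffeomorphism onto the affine hyperplane where the first components add up to $\epsilon$. Hence $\Gamma/|\Gamma|$ is a local homeomorphism at $\sigma_0$.

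The space $\cB_m$ has a $\mathbb Z_2$-fundamental class in dimension $3m-1$: the set $\cB_m\setminus\cB_{m-1}$ is a manifold of that dimension, and $\cB_{m-1}$ has codimension three (see \cite{DjMa,KK}). So $\Gamma/|\Gamma|$ has odd degree, and $\Gamma:\cB_m\to\R^{3m}\setminus\{0\}$ is not null-homotopic.

As $\de\to0$, the measures $\rho_{\Phi_\de(\sigma)}$ converge weakly to $k\sigma/\int k\,d\sigma$, uniformly in $\sigma$. The map $\sigma\mapsto k\sigma/\int k\,d\sigma$ is homotopic to the identity of $\cB_m$, through the powers $k^b$ with $0\le b\le1$. Thus, for $\de$ small, $\sigma\mapsto\Gamma(\rho_{\Phi_\de(\sigma)})$ is not null-homotopic in $\R^{3m}\setminus\{0\}$. This proves Step 1.

\medskip\noindent\emph{Step 2. If $\Gamma(\rho_u)=0$, then $J_\la(u)\ge\Lambda_m-C\theta\log\frac{2m}\theta$.}

Apply Lemma \ref{sharp} with $p=m$, $E_j=B_{2r}(\xi_j)$ and $a_j=\frac{1-\epsilon}m$. Since $|\nabla G|\le C/d_g$, we have $\sup_{E_j\times E_l}G\le G(\xi_j,\xi_l)+Cr\sqrt m$. Hence
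\begin{equation}\label{Jm}
J_{8\pi m}(u)\ge\cE_m(\xi)+8\pi m\log(1-\epsilon)-Cm^{5/2}r\ge\Lambda_m-C\theta .
\end{equation}

Next we find one more region which carries some mass. Since $\sum_j\int_S\psi_j\rho_u=1-\epsilon$, the complement of $\bigcup_jB_r(\xi_j)$ has $\rho_u$-mass at least $\epsilon$. By a covering argument, it contains a point $x_0$ such that $E_0=B_{r/100}(x_0)$ has mass at least $a_0=\epsilon r^2/C$. Let $\xi_i$ be the point of $\xi$ nearest to $x_0$.

If $x_0\notin B_{3r}(\xi_i)$, we leave $E_i$ and $a_i$ unchanged. Otherwise we put $e=y_i(x_0)/|y_i(x_0)|$ and replace $E_i$ by $B_{2r}(\xi_i)\cap\{y_i\cdot e\le r/2\}$. Let $a'$ be the mass of this set for the measure $\psi_i\rho_u$. Then
$$0=\int_S\psi_i\rho_u\,y_i\cdot e\ge\frac r2\Big(\frac{1-\epsilon}m-a'\Big)-2ra',$$
so $a'\ge\frac{1-\epsilon}{5m}$, and we replace $a_i$ by this bound.

In both cases $d_g(E_0,E_i)\ge r/4$. The points $\xi_j$ with $j\ne i$ are at distance at least $1/(C\sqrt m)$ from $x_0$. Using $G\ge-C$ and \eqref{pot}, we get
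$$\sum_{j=1}^m\sup_{E_0\times E_j}G\le C\log\frac1r+\sum_{j=1}^mG(x_0,\xi_j)+Cm^{3/2}r\le C\log\frac1r .$$
Lemma \ref{sharp}, applied to the $m+1$ sets $E_0,\dots,E_m$, now gives
\begin{equation}\label{Jm1}
J_{8\pi(m+1)}(u)\ge\Lambda_m-C\log\frac1{\epsilon r}\ge\Lambda_m-C\log\frac{2m}\theta .
\end{equation}
Since $J_\la=(1-\theta)J_{8\pi m}+\theta J_{8\pi(m+1)}$, Step 2 follows from \eqref{Jm} and \eqref{Jm1}. The two steps and \eqref{defc} prove the Proposition.
\end{proof}

\begin{proof}[{\bf Proof (of Theorem \ref{main1}):}]
On the sphere $U(\sigma,t)$ is the potential of a kernel. Theorem \ref{main4} and \eqref{sup} give $c(\la)\le(1+\frac\theta m)\Lambda_m$. By Lemma \ref{fekete} we have $|\Lambda_m|\le Cm\log2m$, and so $c(\la)\le\Lambda_m+C\theta\log2m$. The opposite bound is Proposition \ref{lower}.
\end{proof}

\begin{proof}[{\bf Proof (of Corollary \ref{appl1}):}]
Identify $S$ with $\mathbb S^2$ by a dilation. Then
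$$G(x,y)=\frac1{2\pi}\Big(\log\frac1{|x-y|}+\log2-\frac12\Big),\qquad R=-\frac{1+\log\pi}{4\pi}.$$
Hence $\Lambda_m=-8\pi m\log m-16\pi\big[E_m-(\frac12-\log2)m(m-1)\big]$, and Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[{\bf Proof (of Theorem \ref{main2}):}]
We first show that
\begin{equation}\label{slope}
\frac{c(\la)-\Lambda_m}{\la-8\pi m}\to-\infty\qquad\hbox{as }\la\downarrow8\pi m .
\end{equation}
Under our assumptions $\varphi_m$ is not constant, so $\cE_m<\Lambda_m$ on a non-empty open set of configurations. The kernel $K_\tau$ is built from a basis of $H^0(L)$, and on the sphere any $m$ points are the zeros of a section of $L$. So the random zeros fall in that open set with positive probability. By \eqref{identity}, $J_{8\pi m}(U(\sigma,t))<\Lambda_m$ for all $\sigma$ and $t$.

Fix $T>0$. By Proposition \ref{upper}, the set of $(\sigma,t)$ with $\int_S|\nabla U(\sigma,t)|^2\le T$ is compact. On it $J_{8\pi m}(U(\sigma,t))\le\Lambda_m-\beta$ for some $\beta=\beta(T,m)>0$. Hence \eqref{sup} gives
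$$c(\la)\le\Big(1+\frac\theta m\Big)\Lambda_m-\min\Big\{\beta,\frac{\theta T}{2m}\Big\}.$$
Letting $\theta\to0$ and then $T\to+\infty$, we obtain \eqref{slope}.

\medskip\noindent Suppose that a subsequence of $u_n$ is bounded in $L^\infty(S)$. By elliptic estimates, a further subsequence converges to a solution $u_*$ for $\la=8\pi m$. By Theorem \ref{main1}, $J_{8\pi m}(u_*)=\Lambda_m$. Lemma \ref{curve} in Appendix B then shows that the quotient in \eqref{slope} has the finite limit $-\log Z(u_*)$ along this subsequence, a contradiction.

Thus $\|u_n\|_\infty\to+\infty$. By Lemma \ref{blow}, a subsequence concentrates at distinct points $q_1,\dots,q_m$, and
$$\Lambda_m=\lim_nJ_{\la_n}(u_n)\le\cE_m(q).$$
So $q$ maximizes $\cE_m$, that is, it is a Fekete configuration.
\end{proof}

\section{Proof of Theorem \ref{main3}}
\noindent In positive genus, $K_\tau$ is an average of kernels on different line bundles, and Theorem \ref{main4} does not apply to it. We compare it with a true kernel of slightly larger degree.

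\medskip\noindent Let $N$ be a line bundle of degree $p$ with a metric of constant curvature. Let $b_N=\sum_a|t_a|^2$, where $(t_a)$ is an $L^2(dv_g)$-orthonormal basis of $H^0(N)$. The expansion of the Bergman kernel \cite{Lu,MaMa} gives
\begin{equation}\label{tian}
b_N=p+O(1)\qquad\hbox{as }p\to\infty,
\end{equation}
uniformly on $S$. The estimate is also uniform in $N$: these bundles are twists of the $p$-th power of a fixed bundle by flat unitary line bundles, which form a compact family and are locally trivial.

\begin{prop}\label{genus}
For $m$ large and all $\sigma,t$, there holds $J_{8\pi m}(U(\sigma,t))\le\Lambda_m+C\sqrt m\log m$.
\end{prop}
\begin{proof}[\dem]
Put $p=\lceil\sqrt m\,\rceil$ and $M=m+p$. Fix a line bundle $L_*$ of degree $M$ and set
$$K'=\frac1p\int_{\Pic^m}K_{\tau,L}\;b_{L_*\otimes L^{-1}}\,d\varpi_\tau(L).$$
Each integrand is a sum of terms $|Q_it_a|^2$ with $Q_it_a\in H^0(L_*)$. Such sums form a closed convex cone in a finite dimensional space, so $K'$ is a kernel on $L_*$.

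Let $u=U(\sigma,t)$, let $\nu$ be as in \eqref{nu}, and let $u'=u_{K'}$ and $\nu'=\nu_{K'}$. By \eqref{tian}, $\|u'-u\|_\infty\le C/p$. Moreover $8\pi(\nu'-\nu-p)=-\Delta_g(u'-u)$. If a smooth function $h$ satisfies $\Delta_gh\ge-8\pi\nu$, then $\|\Delta_gh\|_{L^1}\le16\pi m$, and an integration by parts gives
\begin{equation}\label{swap}
\Big|\int_S(\nu'-\nu-p)\,h\Big|\le\frac{Cm}p .
\end{equation}
The choice $h=u$ yields $\int_S\nu'u'=\int_S\nu u+O(m/p)$. Next choose
$$h=\log\Big(\frac{m\,e^u}{Z(u)}+\frac p{Z(0)}\Big).$$
This is a convex function of $u$ with derivative between $0$ and $1$, so \eqref{swap} applies. Since $\int_Ske^h=M=\int_S\nu'$, Jensen's inequality gives
$$\int_S\nu'\log\frac{\nu'}k\ge\int_S\nu'h\ge\int_S(\nu+p)h-\frac{Cm}p\ge\int_S\nu u+m\log\frac m{Z(u)}+p\log\frac p{Z(0)}-\frac{Cm}p .$$
We now use \eqref{free} for $K'$, and formula \eqref{Jnu}, which holds for $u$ by \eqref{nu}:
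$$\Lambda_M\ge8\pi\int_S\nu'\log\frac{\nu'}{Mk}-4\pi\int_S\nu'u'\ge J_{8\pi m}(u)-8\pi(M\log M-m\log m)-Cp-\frac{Cm}p .$$
Hence $J_{8\pi m}(u)\le\Lambda_M+C\sqrt m\log m$.

It remains to compare $\Lambda_M$ with $\Lambda_m$. Let $\xi$ minimize $\varphi_M$ and write $\varphi_M(\xi)=P_1+P_2$, where $P_2=\sum_{j\ne l}G(\xi_j,\xi_l)$. Then $|P_1|\le CM$, and $|P_2|\le CM\log M$ by Lemma \ref{fekete}. Averaging $\varphi_m$ over the subsets of $\xi$ with $m$ points,
$$\min\varphi_m\le\frac mMP_1+\frac{m(m-1)}{M(M-1)}P_2\le\min\varphi_M+Cp\log m .$$
So $\Lambda_M\le\Lambda_m+Cp\log m$, and the proof is complete.
\end{proof}

\begin{proof}[{\bf Proof (of Theorem \ref{main3}):}]
The lower bound is Proposition \ref{lower}. The upper bound follows from \eqref{sup}, Proposition \ref{genus} and $|\Lambda_m|\le Cm\log2m$.
\end{proof}

\begin{proof}[{\bf Proof (of Corollary \ref{appl2}):}]
We use Struwe's monotonicity idea, as in \cite{ST}. Since $J_\la/\la$ is non-increasing in $\la$, so is $c(\la)/\la$ on $I=(8\pi m,8\pi(m+1))$. Let $\la\in I$ be a point of differentiability of $c$, and take min-max solutions for a sequence $\la_n\downarrow\la$. By compactness \cite{Li}, a subsequence converges to a min-max solution $u_\la$. Lemma \ref{curve} gives $c'(\la)=-\log Z(u_\la)$, and so
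$$-\frac d{d\la}\frac{c(\la)}\la=\frac1{2\la^2}\int_S|\nabla u_\la|^2=\frac12\|\rho_{u_\la}-1\|_{H^{-1}}^2 .$$
The integral over $I$ of the left hand side is at most the oscillation of $c(\la)/\la$ on $I$. By Theorem \ref{main3} and $|\Lambda_m|\le Cm\log2m$, this is $O(m^{-1/2}\log m)$. On the sphere it is $O(m^{-1}\log m)$, by Theorem \ref{main1}.
\end{proof}

\section{Appendix A}
\noindent We collect some estimates for Fekete configurations which are uniform in $m$. The first one goes back to Elkies \cite{La}, and the separation argument to Lieb (see \cite{RS}).

\begin{lem}\label{fekete}
Let $\xi$ minimize $\varphi_m$. Then $|\sum_{j\ne l}G(\xi_j,\xi_l)|\le Cm\log2m$, and therefore $|\Lambda_m|\le Cm\log2m$. Moreover, there is $\kappa_0=\kappa_0(S,g,k)>0$ such that, with $d=\kappa_0/\sqrt m$, we have $\xi_j\notin B_d(\xi_l)$ for $j\ne l$, and
\begin{equation}\label{pot}
\sum_{j=1}^mG(x,\xi_j)\le C\log\frac1r\qquad\hbox{for }0<r\le\frac d2\hbox{ and }x\notin\bigcup_jB_r(\xi_j).
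\end{equation}
\end{lem}
\begin{proof}[\dem]
Averaging $\varphi_m$ over $S^m$ gives $\min\varphi_m\le Cm$, whence the upper bound on the double sum. For the lower bound, let $p_t$ be the heat kernel and $G_t=\int_t^\infty(p_s-1)\,ds$. The kernel $G_t$ is positive semidefinite, $G\ge G_t-t$, and $G_t(x,x)\le C\log\frac2t$ for $t\le1$. Taking $t=1/m$, we get $\sum_{j\ne l}G(\xi_j,\xi_l)\ge-Cm\log2m$.

\medskip\noindent The point $\xi_j$ minimizes over $S$ the function
$$V_j=\sum_{l\ne j}G(\cdot,\xi_l)+\frac1{8\pi}\log k+\frac12R .$$
Fix $l\ne j$. In the coordinate $y=y_{\xi_l}$ we have $\Delta_yV_j\le-\de_0+C_1m$. Choose $\kappa_0<\min\{r_0,1\}$ with $\pi\kappa_0^2C_1\le1$, and put
$$w=-\frac1{2\pi}\log\frac{|y|}d+\frac{|y|^2-d^2}{4\pi d^2}.$$
Then $w>0$ in $B_d(\xi_l)$, $w=0$ on its boundary, and $\Delta_yw=-\de_0+\frac1{\pi d^2}$. So $V_j-w$ is superharmonic in $B_d(\xi_l)$, and there
$$V_j>V_j-w\ge\min_{\partial B_d(\xi_l)}V_j .$$
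Hence $\xi_j\notin B_d(\xi_l)$.

\medskip\noindent In $B_d(\xi_j)$ the function $V_j-V_j(\xi_j)$ is smooth and non-negative, vanishes at the center, and has Laplacian bounded by $C/d^2$. By Harnack's inequality it is at most $C$ in $B_{d/2}(\xi_j)$. Also $V_j(\xi_j)\le\int_SV_j\le C$. Therefore $\sum_lG(\cdot,\xi_l)\le C\log\frac1r$ on each circle $\partial B_r(\xi_j)$. This function is subharmonic outside the discs, and \eqref{pot} follows from the maximum principle.
\end{proof}

\section{Appendix B}
\noindent We prove the two facts about sequences of solutions which were used above. Here the constants may depend on the sequence.

\begin{lem}\label{curve}
Let $u_n\in\bar H$ solve \eqref{mfe} with $\la=\la_n$. Assume that $\la_n>\la_*$, $\la_n\to\la_*$ and $u_n\to u_*$ in $\bar H$. Then
$$\frac{J_{\la_n}(u_n)-J_{\la_*}(u_*)}{\la_n-\la_*}\to-\log Z(u_*).$$
\end{lem}
\begin{proof}[\dem]
By the Moser-Trudinger inequality, $(\la,u)\mapsto J_\la(u)$ is real analytic on $\R\times\bar H$. Its Hessian in $u$ is a compact perturbation of the identity. By the Lyapunov-Schmidt reduction, the solutions $(\la,u)$ near $(\la_*,u_*)$ form an analytic subset of a finite dimensional analytic manifold.

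If the claim fails, then for some $\epsilon>0$ the solutions satisfying
\begin{equation}\label{bad}
\la>\la_*,\qquad\big|J_\la(u)-J_{\la_*}(u_*)+(\la-\la_*)\log Z(u_*)\big|>\epsilon(\la-\la_*)
\end{equation}
accumulate at $(\la_*,u_*)$. They form a semianalytic set. By the curve selection lemma \cite{Lo}, there is an analytic arc of solutions $(\la(t),u(t))$ which starts at $(\la_*,u_*)$ and satisfies \eqref{bad} for $t>0$. For small $t>0$ we have $\la'(t)>0$, and
$$\frac d{dt}J_{\la(t)}(u(t))=-\la'(t)\log Z(u(t)).$$
Integrating from $0$ to a small $t$ contradicts \eqref{bad}.
\end{proof}

\begin{lem}\label{blow}
Let $u_n\in\bar H$ solve \eqref{mfe} with $\la=\la_n\downarrow8\pi m$, and assume $\|u_n\|_\infty\to+\infty$. Then, along a subsequence, $\la_n\rho_{u_n}\rightharpoonup8\pi\sum_{j=1}^m\de_{q_j}$ with distinct points $q_j$, and
$$\limsup_nJ_{\la_n}(u_n)\le\cE_m(q).$$
\end{lem}
\begin{proof}[\dem]
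We drop the index $n$ and put $v=u-\log Z(u)$, so that $\rho_u=ke^v$. The concentration statement and the following estimates are due to Li \cite{Li}; see also \cite{CL0}. Fix $r$ small. Let $M_j=v(x_j)$ be the maximum of $v$ in $B_r(q_j)$, and let $\de_j^2=8e^{-M_j}/(\la k(q_j))$. Then $x_j\to q_j$, $M_j\to+\infty$ and $M_j=M_1+O(1)$. Outside the discs $B_r(q_j)$ we have $v=-M_1+O(1)$. In $B_r(q_j)$,
$$v=M_j-2\log\big(1+|y_{x_j}|^2/\de_j^2\big)+O(1),$$
and the error tends to zero on $B_{T\de_j}(x_j)$ for each fixed $T$.

Let $a_j=\int_{B_r(q_j)}\rho_u$ and $a=\sum_ja_j$. Then $a_j\to1/m$ and $1-a=O(e^{-M_1})$. Under the probability density $\pi^{-1}(1+|y|^2)^{-2}$ on $\R^2$, the function $\log(1+|y|^2)$ has mean $1$ and $\log|y|$ has mean $0$. By dominated convergence,
$$\int_S\rho_uv=\sum_ja_jM_j-2+o(1),$$
and Green's formula at $x_j$ gives
$$M_j-\int_Sv=\frac{\la a_j}{2\pi}\log\frac1{\de_j}+8\pi R(q_j)+8\pi\sum_{l\ne j}G(q_j,q_l)+o(1).$$
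Here $2\log\frac1{\de_j}=M_j+\log(\pi mk(q_j))+o(1)$. Multiply by $a_j$ and sum over $j$. Since $\int_Sv=O(M_1)$, we obtain
$$\int_Sv=\sum_ja_j\Big(1-\frac{\la a_j}{4\pi}\Big)M_j-2\log(\pi m)-\frac{8\pi}m\varphi_m(q)+o(1).$$
Testing \eqref{mfe} with $u$ shows that $J_\la(u)=\frac\la2\big(\int_S\rho_uv+\int_Sv\big)$. Therefore
$$J_\la(u)=\cE_m(q)+\frac\la{8\pi}M_1\sum_ja_j(8\pi-\la a_j)+o(1),$$
where we used $8\pi-\la a_j\to0$ to replace $M_j$ by $M_1$. Finally, $\la\ge8\pi m$ and $\sum_ja_j^2\ge a^2/m$ give
$$\sum_ja_j(8\pi-\la a_j)\le8\pi a(1-a)=O(e^{-M_1}),$$
and the claim follows.
\end{proof}

\end{document}
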